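\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\w}{\omega}
\newcommand{\1}{{\bf 1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fJ}{\mathfrak{J}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\begin{Large}
Conformal extensions of quasi-lisse vertex operator algebras
\end{Large}
\end{center}
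\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm
\begin{center}
{\bf Abstract}
\end{center}
\begin{small}
We prove that a finitely strongly generated vertex operator algebra of CFT type is quasi-lisse whenever it has a quasi-lisse subalgebra with the same Virasoro vector. No simplicity, self-duality or finiteness of index is assumed. The proof rests on a sharp estimate for $L_{-2}^N\1$ in Li's filtration. This vector has depth at least $N-o(N)$ in every quasi-lisse vertex operator algebra, and depth greater than $N$ for a single $N$ already forces $C_2$-cofiniteness. We apply the result to extensions of permutation orbifold models.
\end{small}

\section{Introduction}
Orbifold theory uses two operations. One takes the fixed points of a finite group. The other takes a \emph{conformal extension}, that is, a larger vertex operator algebra with the same Virasoro vector. For $C_2$-cofiniteness both are now understood. The property passes to conformal extensions \cite{ABD,Mi04}. For simple $V$ it passes to $(V\otimes V)^{S_2}$ by Abe \cite{Abe}, to solvable orbifolds by Miyamoto \cite{Mi15}, and to all finite orbifolds by Riesen \cite{Ri}. The last section of \cite{Abe} shows how the two principles work together.

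Arakawa and Kawasetsu \cite{AK} introduced a wider finiteness condition: $V$ is \emph{quasi-lisse} if its associated variety $X_V$ has finitely many symplectic leaves. Admissible affine vertex operator algebras satisfy it, and those arising from four-dimensional superconformal field theories are expected to \cite{BR}. Riesen \cite{Ri} proved that it descends to finite orbifolds. In this paper we prove the other principle.

\begin{theorem}\label{main}
Let $V$ be a finitely strongly generated vertex operator algebra of CFT type. If $V$ has a quasi-lisse vertex operator subalgebra $U$ with the same Virasoro vector, then $V$ is quasi-lisse and $\dim X_V\leq\dim X_U$.
\end{theorem}

Write $R(V)=V/C_2(V)$. If $R(V)$ is a finite $R(U)$-module, the theorem is elementary. This is the case, for instance, when $U$ is generated in weight one and $V$ is a finitely generated $U$-module. For generators of higher weight we know no such finiteness, and we do not use it.

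As in \cite{Abe}, the Virasoro vector $\w$ carries the information. Let $F^pV$ be Li's filtration \cite{Li}, spanned by the normally ordered monomials with at least $p$ derivatives. Then $F^1V=C_2(V)$, and it is known \cite{AK} that $L_{-2}^N\1\in F^1V$ for large $N$ when $V$ is quasi-lisse. We determine how deep this vector lies.

\begin{theorem}\label{power}
Let $V$ be a finitely strongly generated vertex operator algebra of CFT type.
\begin{enumerate}
\item[{\rm(1)}] $V$ is $C_2$-cofinite if and only if $L_{-2}^N\1\in F^{N+1}V$ for some $N\geq1$.
\item[{\rm(2)}] If $V$ is quasi-lisse and $\varepsilon>0$, then $L_{-2}^N\1\in F^{(1-\varepsilon)N}V$ for all large $N$.
\end{enumerate}
\end{theorem}

So the depth is exactly $N-o(N)$ for a quasi-lisse $V$ which is not $C_2$-cofinite. This agrees with the assignment of $R$-charge one to the stress tensor in \cite{BR}.

We now outline the proof of Theorem \ref{main}. At a point of $X_U$ we correct $L_0$ by a zero mode so that it fixes the point, as one does for the Kazhdan grading of a Slodowy slice. Comparing eigenvalues improves Theorem \ref{power} (2) to a relation of depth greater than $N$, in which factors vanishing at the point also count. The relation remains valid in $V$. It implies that the Euler vector field of a Poisson subvariety of $X_V$ is spanned by Hamiltonian vector fields coming from $U$. It also implies that the symplectic forms on the leaves of $X_U$ acquire no poles on a resolution. A continuous family of leaves in $X_V$ would then give a Fano foliation with log terminal leaves. We exclude this by an argument which goes back to Araujo and Druel \cite{AD}, using the positivity theorems of Campana and P\u aun \cite{CP}.

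Finite strong generation of $V$ is assumed throughout. In particular we do not settle Zhu's conjecture that rationality implies $C_2$-cofiniteness, where this is the remaining difficulty \cite{Zh}. Nor do we prove a converse to Theorem \ref{power} (2).

Section \ref{Sect2} fixes the notation, and Section \ref{Sect3} introduces two kinds of filtrations. Theorem \ref{power} is proved in Section \ref{Sect4} and Theorem \ref{main} in Section \ref{Sect5}. Section \ref{Sect6} treats permutation orbifold models.

\section{Preliminaries}\label{Sect2}
All vertex operator algebras are of CFT type and finitely strongly generated. We write $\partial=L_{-1}$ and $T=L_{-2}=\w_{(-1)}$. The commutator formula
\begin{align}\label{comm}
[a_{(m)},b_{(n)}]=\sum_{i\geq0}\binom{m}{i}(a_{(i)}b)_{(m+n-i)}
\end{align}
gives in particular
\begin{align}\label{comm1}
[a_{(-1)},b_{(-1)}]=c_{(-1)},\qquad c=\sum_{i\geq 0}\frac{(-1)^i}{(i+1)!}\partial^{i+1}(a_{(i)}b).
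\end{align}
Skew symmetry gives
\begin{align}\label{skew}
a_{(0)}\w\in\partial(L_0a-a)+\partial^2V,\qquad a_{(1)}\w\in L_0a+\partial V,\qquad a_{(0)}a\in\partial V.
\end{align}
For any two operators $\Theta$ and $X$ we have
\begin{align}\label{binom}
\sum_{i=0}^{N-1}\Theta^iX\Theta^{N-1-i}=\sum_{l=1}^N\binom{N}{l}(\ad\Theta)^{l-1}(X)\,\Theta^{N-l}.
\end{align}

The quotient $R=R(V)$ is a finitely generated graded Poisson algebra with $R_0=\C$, and its bracket has degree $-1$. The class of $a$ is written $\overline a$, or $a$ if no confusion can arise. The associated variety is $X_V=\operatorname{Spec}R_{\rm red}$. We denote by $E$ the Euler derivation, induced by $L_0$, and by $\xi_f=\{f,\cdot\}$ the Hamiltonian derivation, induced by $f_{(0)}$.

We use some standard facts on leaves \cite{BG}. If $V$ is quasi-lisse, the leaves are smooth and locally closed, and the Poisson prime ideals of $R$ are the ideals of their closures. Since $\C^\times$ permutes the finitely many leaves, $E$ is tangent to each of them. The element $\overline\w$ is Poisson central by \eqref{skew}, so $2\overline{\w}=E\overline\w$ vanishes on $X_V$. Hence $\overline\w$ is nilpotent.

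Conversely, suppose that the bracket is generically nondegenerate on every irreducible $\C^\times$-stable Poisson subvariety. Then $V$ is quasi-lisse. Indeed, the locus where such a subvariety is singular or the bracket degenerates is again $\C^\times$-stable and Poisson, and Noetherian induction applies.

\begin{lemma}\label{euler}
Let $V$ be quasi-lisse and let $r$ be a point of a leaf $Y$, with maximal ideal $\fm_r$. There is $H\in V$ such that $\E=L_0-H_{(0)}$ maps $R$ into $\fm_r$ and acts on $T_r^*Y$ as the scalar $1/2$. The same holds for a point of $Y$ with values in a field $K\supset\C$, with $H\in K\otimes V$.
\end{lemma}
\begin{proof}
Choose $H$ with $\xi_H=E$ at $r$. We have
\[
\E\{x,x'\}=\{\E x,x'\}+\{x,\E x'\}-\{x,x'\},
\]
and the left side vanishes at $r$. Hence $\E-1/2$ acts on $T_r^*Y$ by an element of the symplectic Lie algebra. This element is cancelled by adding to $H$ a suitable element of $\fm_r^2$.
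\end{proof}

\section{Filtrations}\label{Sect3}
\subsection{Filtrations in which $\w$ has positive order}
Fix $\lambda\in[0,1]$. Put $L^\alpha=V$ for $\alpha\leq0$, and
\[
L^\alpha=\sum_{j\geq\alpha}\partial^jV+\sum_{j+\lambda\geq\alpha}\C\,\partial^j\w\qquad(\alpha>0),
\]
where $j$ runs over nonnegative integers. Then
\begin{align}\label{drop}
\partial L^\alpha\subset L^{\alpha+1},\qquad L^\alpha_{(n)}L^\beta\subset L^{\alpha+\beta-n}\quad(n\geq0).
\end{align}
By the rules for $(\partial a)_{(n)}b$ and $a_{(n)}\partial b$, it suffices to check the second inclusion on undifferentiated vectors. There it follows from $\w_{(0)}=\partial$, $a_{(0)}\w\in\partial V$ and $\w_{(1)}\w=2\w$.

A \emph{letter of order $\alpha\geq0$} is an operator $a_{(-1)}$ together with a number $\alpha$ such that $a\in L^\alpha$. A \emph{word} is a product of letters, and its order is the sum of their orders. Let $G_\lambda^\mu$ be the span of the vectors $w\1$, where $w$ is a word of order at least $\mu$. Then $G_0^p=F^p$ is Li's filtration, and $F^p\subset G^p_\lambda$. We put
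\[
P_\lambda=\bigoplus_{\mu\geq0}G_\lambda^\mu/G_\lambda^{>\mu},
\]
and write $t$ for the class of $\w$ in degree $\lambda$. For $\lambda>0$ the part of degree zero is $R/\overline\w R$.

\begin{lemma}\label{gr}
$P_\lambda$ is a commutative algebra, in which the class of $w\1$ is the product of the classes of the letters of $w$. The operators $\partial$, $L_0$ and $a_{(n)}$ $(a\in L^\alpha,\ n\geq0)$ induce derivations of degrees $1$, $0$ and $\alpha-n$.
\end{lemma}
\begin{proof}
By \eqref{comm1} and \eqref{drop}, the commutator of letters of orders $\alpha$ and $\beta$ is a letter of order $\alpha+\beta+1$. So the letters induce commuting operators, with cyclic vector $\1$.

For $b\in L^\beta$, formula \eqref{comm} expresses $[a_{(n)},b_{(-1)}]$ as $(a_{(n)}b)_{(-1)}$ plus multiples of the operators $(a_{(i)}b)_{(n-1-i)}$ with $i<n$. By induction on the length of a word, the latter raise the order by $\alpha+\beta-n+1$. This proves the claim for $a_{(n)}$. The other two cases are clear.
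\end{proof}

\begin{lemma}\label{word}
Let $z_1,\dots,z_e$ be letters such that $(z_1\cdots z_e)^M$ has class zero in $P_\lambda$. There is $\eta\in(0,1]$ such that every word of order $\alpha$ containing each $z_i$ at least $n$ times maps $G_\lambda^\mu$ into $G_\lambda^{\mu+\alpha+\eta\lfloor n/M\rfloor}$.
\end{lemma}
\begin{proof}
Let $w_0=(z_1\cdots z_e)^M$ have order $\alpha_0$. Choose $\eta\in(0,1]$ with $w_0\1\in G_\lambda^{\alpha_0+\eta}$. Each commutator gains $1$, so $w_0G_\lambda^\mu\subset G_\lambda^{\mu+\alpha_0+\eta}$.

We now use induction on the length of the word. Interchanging two adjacent letters changes it by a shorter word of order $\alpha+1$, which contains each $z_i$ at least $n-1$ times. So if $n\geq M$ we may assume that the word begins with $w_0$, and the induction hypothesis applies to the rest.
\end{proof}

We define
\[
\tau=\liminf_{N\to\infty}\frac1N\sup\{p\mid T^N\1\in F^p\}.
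\]
Theorem \ref{power} (2) says that $\tau\geq1$. The counting in the next lemma is of the kind used for the spanning sets in \cite{GN}.

\begin{lemma}\label{convert}
{\rm(1)} Suppose that $t$ is nilpotent in $P_\lambda$. For every $\varepsilon>0$ there is $C$ such that $G_\lambda^\mu\cap V_{\leq n}\subset F^{\mu-\varepsilon n-C}$ for all $\mu$ and $n$.

{\rm(2)} The element $t$ is nilpotent in $P_\lambda$ if and only if $\lambda<\tau$.
\end{lemma}
\begin{proof}
(1) In characteristic zero, derivations preserve the nilradical. So every $\partial^jt$ is nilpotent. Choose $J\geq1/\varepsilon$, and $M$ with $(\partial^jt)^M=0$ for $j<J$. The part of $P_\lambda$ of weight $n$ is spanned by monomials having fewer than $M$ factors $\partial^jt$ for each $j<J$, and at most $n/J$ such factors with $j\geq J$. A monomial of this kind and of order $\mu$ lies in $F^{\mu-JM-\varepsilon n}$. The filtration is graded and finite on each $V_n$, so the claim follows.

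(2) If $\lambda<\tau$, then $T^N\1\in G_\lambda^{>\lambda N}$ for large $N$. If $t^M=0$, Lemma \ref{word} gives $T^N\1\in G_\lambda^{\lambda N+\eta\lfloor N/M\rfloor}$, and (1) gives $\tau\geq\lambda+\eta/M$.
\end{proof}

\subsection{Filtrations attached to an ideal}
Let $\fa$ be an ideal of $R$. Consider a monomial $a^1_{(-1-j_1)}\cdots a^k_{(-1-j_k)}\1$ with $j_i\geq0$, in which $l$ of the factors are \emph{marked}. A marked factor must satisfy $\overline{a^i}\in\fa$. The \emph{depth} of the monomial is $p'=\sum j_i$. Let $F^{p,\mu}=F_\fa^{p,\mu}$ be the span of the monomials with
\[
p'\geq p\quad\text{and}\quad p'+l/2\geq\mu .
\]
For $p\in\Z_{\geq0}$ and $\mu\in p+\frac12\Z_{\geq0}$ we put
\[
B^{p,\mu}=F^{p,\mu}/(F^{p+1,\mu}+F^{p,\mu+1/2}),\qquad B=\bigoplus B^{p,\mu}.
\]

\begin{lemma}\label{bifilt}
{\rm(1)} For $n\geq0$ we have $a_{(n)}F^{p,\mu}\subset F^{p-n,\mu-n-1/2}$. If $\{\overline a,\fa\}\subset\fa$, then $a_{(n)}F^{p,\mu}\subset F^{p-n,\mu-n}$.

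{\rm(2)} $B$ is a commutative algebra with a derivation $\partial$ of bidegree $(1,1)$. It is generated as a differential algebra by $B^{0,0}=R/\fa$ and $B^{0,1/2}=\fa/\fa^2$. If a linear combination of $L_0$ and zero modes preserves $\fa$, then it preserves each $F^{p,\mu}$ and induces a derivation of $B$.

{\rm(3)} $F^{p_0}/F^{p_0,\mu_1}$ has a finite filtration whose layers are quotients of the spaces $B^{p,\mu}$ with $p\geq p_0$ and $\mu<\mu_1$. Each step of it is a sum of spaces $F^{p',\mu'}$.
\end{lemma}
\begin{proof}
(1) We use induction on the length of a monomial $c_{(-1-j)}v$. The commutator of $a_{(n)}$ with $c_{(-1-j)}$ is a combination of the operators $(a_{(i)}c)_{(n-i-1-j)}$.

If $n-i\leq j$, this operator is a factor of depth $j-n+i$, and at most one mark is lost. For $i\geq1$ the extra depth compensates for it. For $i=0$ the mark can be kept when $\xi_a$ preserves $\fa$.

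If $n-i>j$, the first inclusion for $v$ shows that the operator raises $p$ by $j-n+i+1$ and $\mu$ by $j-n+i+1/2$. This suffices for both inclusions.

(2) By \eqref{comm}, the commutator of two factors gains at least $1$ in depth and loses at most two marks. So the factors induce commuting operators on $B$, with cyclic vector $\1$. The remaining claims are immediate.

(3) Take the subspaces $F^{p,\mu}+F^{p_0,\mu+1/2}$, ordered first by $\mu$ and then by $p$.
\end{proof}

\section{Powers of the Virasoro vector}\label{Sect4}
\subsection{Proof of Theorem \ref{power} (1)}
For $H\in V$ put $\w'=\w+\partial H$ and $\Theta=\w'_{(-1)}$. For $\lambda=1$ this is a letter of order $1$. For $f\in V$, the derivation $f_{(1)}$ of $P_1$ has degree $-1$. By \eqref{skew} it sends the class of $\w'$ to $L_0f-\{H,f\}$. Hence
\begin{align}\label{lower}
\overline{f_{(1)}^N\Theta^N\1}\equiv N!\,\bigl(E\overline f-\{\overline H,\overline f\}\bigr)^N \pmod{\overline\w R}.
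\end{align}

Suppose that $T^N\1\in F^{N+1}$. Then $\overline\w^N=0$ and $f_{(1)}^NT^N\1\in F^1$. By \eqref{lower} with $H=0$, every homogeneous element of $R$ of positive weight is nilpotent. So $\dim R<\infty$.

Conversely, suppose that $\dim R<\infty$. Then the strong generators and all their derivatives are nilpotent in $P_0$. As in Lemma \ref{convert} (1), $V_n$ is spanned by monomials with at most $\varepsilon n+C$ factors, each a derivative of a generator. Taking $\varepsilon$ small gives $V_{2N}\subset F^{N+1}$ for large $N$.\qed

\subsection{The leaf at which improvement would stop}
In the rest of Section \ref{Sect4}, $V$ is quasi-lisse and we assume, for a contradiction, that $\tau<1$. Since $\overline\w$ is nilpotent, Lemma \ref{convert} gives $\tau>0$. It also shows that $t$ is not nilpotent in $P=P_\tau$. We write $G=G_\tau$ and put
\[
I=\{f\in R\mid ft\text{ is nilpotent in }P\}.
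\]
This is a proper radical ideal. As $a_{(0)}\w\in\partial V$ and $\tau<1$, we have $a_{(0)}t=0$. Hence $I$ is a Poisson ideal.

Let $\fp$ be a minimal prime over $I$. It is Poisson, so it is the ideal of the closure of a leaf $Y$. Choose $h\in V$ with $\overline h\notin\fp$ and $\overline h\fp\subset I$. Choose homogeneous $y_1,\dots,y_s\in V$, $s\geq1$, whose classes generate $\fp$. Each $y_i$ is nilpotent in $P[(ht)^{-1}]$, and so are its derivatives. Therefore
\begin{align}\label{nil}
h\,t\,\partial^jy_i\ \text{ is nilpotent in $P$ for all $i$ and $j$}.
\end{align}

We form $F^{p,\mu}$ and $B$ for the ideal $\fp$, and let $K=\C(Y)$. Lemma \ref{euler}, applied at the generic point of $Y$, gives an operator
\[
\E=L_0-\sum_\nu c_\nu a^\nu_{(0)}\qquad(c_\nu\in K,\ a^\nu\in V).
\]
It kills $K$, and acts through Lie derivatives on $\Omega_{K/\C}$ as the scalar $1/2$. It is a $K$-linear derivation of $B\otimes K$, where the tensor product is over $R/\fp$.

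Fix a $\Q$-linear map $\rho:\overline K\to\R$ with $\rho(1)=1$. Choose $b\geq1$ such that $\rho(\beta)\leq b$ for every eigenvalue $\beta$ of $\E$ on $(\fp/\fp^2)\otimes K$.

\begin{lemma}\label{eigen}
Every eigenvalue $\gamma$ of $\E$ on $B^{p,\mu}\otimes K$ satisfies $\rho(\gamma)\leq\frac32p+2b(\mu-p)$.
\end{lemma}
\begin{proof}
Let $B_+$ be the ideal of $B\otimes K$ spanned by the nonzero bidegrees. By Lemma \ref{bifilt} (2), $B_+/B_+^2$ is spanned by the images of the $K$-linear maps
\[
\Omega_{K/\C}\ni f\,dg\mapsto f\,\partial^jg\quad(j\geq1),\qquad(\fp/\fp^2)\otimes K\ni y\mapsto\partial^jy\quad(j\geq0).
\]
These maps intertwine $\E+j$ with $\E$. So the eigenvalues on their images are $j+1/2$ and $j+\beta$. Filtering by powers of $B_+$ shows that $\gamma$ is a sum of such numbers. The $j$'s add up to $p$. At most $p$ summands are of the first kind, and $2(\mu-p)$ are of the second.
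\end{proof}

\subsection{Many factors vanish on the leaf}
Let $\Sigma$ be the set of products of operators $a_{(-1)}$ with $\overline a\notin\fp$. Put $c=\min\{1/4b,\,1-\tau\}$.

\begin{proposition}\label{many}
Let $0<\tau_1<\tau$ and $\tau_2=\tau_1+c$. There is $C\geq0$ such that, for every $N\geq0$, some $\sigma\in\Sigma$ satisfies
\[
\sigma T^N\1\in F^{\tau_1N-C,\,\tau_2N-C}.
\]
\end{proposition}
\begin{proof}
We first explain how to localize at $\Sigma$. Let $\A$ be the algebra of operators generated by $L_0$ and all $a_{(n)}$ with $n\leq0$. It preserves every $F^{p,\mu}$. Repeated commutators of a generator of $\A$ with $a_{(-1)}$ have depth tending to infinity. So $\ad a_{(-1)}$ is locally nilpotent on the image of $\A$ in $\operatorname{End}(V/F^m)$, for every $m$.

It follows that for $X\in\A$ and $\sigma\in\Sigma$ there are $\sigma'\in\Sigma$ and $X'\in\A X\A$ with $\sigma'X=X'\sigma$ on $V/F^m$. Thus $\Sigma$ is an Ore set there, and localization is exact. On a quotient of $B^{p,\mu}$ the localization is $\otimes K$, with $L_0$ and $a_{(0)}$ extended by the Leibniz rule. Moreover, if $\sigma v\in F^{p,\mu}$ and $X\in(\partial^lV)_{(-1)}$, then $\sigma'Xv\in F^{p+l,\mu+l}$ for some $\sigma'\in\Sigma$. Here $m$ is taken larger than all the indices involved.

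Choose $C\geq 0$ with $T^N\1\in F^{\tau_1N-C}$ for all $N$. We use induction on $N$, the case $N=0$ being trivial. Put $p_0=\tau_1N-C$ and $\mu_1=\tau_2N-C$. Let $v$ be the image of $T^N\1$ in the localization of $F^{p_0}/F^{p_0,\mu_1}$.

For $a\in V$, formulas \eqref{comm1}, \eqref{skew} and \eqref{binom} give
\[
a_{(0)}T^N\1=\sum_{l=1}^NX_lT^{N-l}\1,\qquad X_l\in(\partial^lV)_{(-1)}.
\]
Since $\tau_1,\tau_2\leq1$, the induction hypothesis shows that $a_{(0)}v=0$. Also $L_0v=2Nv$.

Suppose that $v\neq0$, and take its leading term for the filtration of Lemma \ref{bifilt} (3). This is an eigenvector of $\E$ with eigenvalue $2N$, in a quotient of some $B^{p,\mu}\otimes K$ with $p\geq p_0$ and $\mu<\mu_1$. Lemma \ref{eigen} gives
\[
2N\leq 2b\mu-(2b-\tfrac32)p<2b(\mu_1-p_0)+\tfrac32p_0\leq\tfrac12N+\tfrac32N,
\]
which is absurd. Hence $v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{power} (2)}
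Let $J\geq2/c$ be an integer, and put $c_1=c/2sJ$. By \eqref{nil}, Lemma \ref{word} applies to the letters $h_{(-1)}$, $T$ and $(\partial^jy_i)_{(-1)}$, of orders $0$, $\tau$ and $j$. We choose $M$ and $\eta$ which work for all $i$ and all $j<J$. These constants do not depend on $\tau_1$. Now choose $\tau_1>0$ with
\[
0<\tau-\tau_1<\min\{c/4,\ \eta c_1/2M\}.
\]
Take $N$ large and $\sigma$ as in Proposition \ref{many}.

The ideal $\fp$ is graded and proper, so the filtration $F^{p,\mu}$ is finite on each weight space. By Lemma \ref{bifilt} (2), $\sigma T^N\1$ is therefore a combination of monomials whose marked factors have the form $(\partial^jy_i)_{(-1)}$. Each of them has depth $p\geq\tau_1N-C$ and $l$ marks, with $p+l/2\geq\tau_2N-C$.

We claim that $h_{(-1)}^NT^N$ maps each such monomial into $G^{>2\tau N}$. This is clear if $p>\tau N$. Otherwise $l\geq cN$, and at most $N/J\leq cN/2$ of the marked factors have $j\geq J$. So some letter $(\partial^jy_i)_{(-1)}$ with $j<J$ occurs at least $c_1N$ times. By Lemma \ref{word}, the resulting vector has order at least
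\[
\tau N+\tau_1N-C+\eta\lfloor c_1N/M\rfloor>2\tau N .
\]
This proves the claim.

Let $g\in R\setminus\fp$ be the product of the classes of the factors of $\sigma$. We have shown that $h^Ng\,t^{2N}=0$ in $P$. Hence $\overline hg\in I\subset\fp$, a contradiction. Therefore $\tau\geq1$.\qed

\section{Conformal extensions}\label{Sect5}
In this section $U$ is quasi-lisse and $V\supset U$ is a conformal extension. The case $V=U$ is allowed.

\subsection{A relation at a point}
Fix $r\in X_U$, and take $H\in U$ and $\E=L_0-H_{(0)}$ as in Lemma \ref{euler}. Let $\widehat R$ be the completion of $R(U)$ at $r$, with maximal ideal $\widehat\fm$. It is the product of the generalized eigenspaces $\widehat R_\alpha$ of $\E$, and the bracket has degree $-1$ for this grading.

For $M\geq1$, let $\fa_M\subset R(U)$ be the preimage of the ideal generated by $\widehat\fm^M$ and all $\widehat R_\alpha$ with $\operatorname{Re}\alpha>0$. It is $\E$-stable and contains $\overline\w$, and $\fa_1=\fm_r$.

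\begin{proposition}\label{key}
There is $N\geq1$ with the following property. Let $\fJ$ be an ideal of $R(V)$ which contains the image of some $\fa_M$. If $f\in R(V)$ satisfies $\{f,\fJ\}\subset\fJ$, then $(\E f)^N\in\fJ$.
\end{proposition}
\begin{proof}
Choose homogeneous generators $z_i$ of $\widehat\fm$, and $b\geq1$ bounding the real parts of their degrees. The space $R(U)/\fa_M$ is spanned by monomials in those $z_i$ whose degrees have real part at most $0$. The space $\fa_M/\fa_M^2$ is spanned by monomials containing at most one further $z_i$. Both spaces are finite dimensional.

We form $F^{p,\mu}$ and $B$ for $U$ and $\fa_M$. By Lemma \ref{bifilt} (2), each $B^{p,\mu}$ is finite dimensional, and the eigenvalues of $\E$ on it have real part at most $p+2b(\mu-p)$.

Put $\w'=\w+\partial H$ and $\Theta=\w'_{(-1)}$. Fix $\tau_1$ with $1-1/4b<\tau_1<1$, and put $\tau_2=\tau_1+1/2b$. Then $1<\tau_2<2$. For $\tau_1<\lambda<1$ we have $\Theta^N\1\in G_\lambda^{\lambda N}$, and the weights of this vector are bounded linearly in $N$. By Theorem \ref{power} (2) and Lemma \ref{convert}, there is $C\geq0$ such that $\Theta^N\1\in F^{\tau_1N-C}$ for all $N$. The constant $C$ does not depend on $M$.

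We show by induction on $N$ that
\begin{align}\label{deep}
\Theta^N\1\in F^{p_0,\mu_1},\qquad p_0=\tau_1N-C,\quad\mu_1=\tau_2N-C.
\end{align}
By \eqref{skew} we have $\E\w'\in2\w'+\partial^2U$. Since $\w'_{(0)}=\partial$, we also have $\w'_{(i)}\partial^jU\subset\partial^{j+1-i}U$, where a negative exponent is read as zero. So by \eqref{comm1}, $\ad\Theta$ maps $(\partial^jU)_{(-1)}$ into $(\partial^{j+2}U)_{(-1)}$. Now \eqref{binom} gives
\[
(\E-2N)\Theta^N\1=\sum_{l=1}^NX_l\Theta^{N-l}\1,\qquad X_l\in(\partial^{2l}U)_{(-1)}.
\]
By induction the right side lies in $F^{p_0,\mu_1}$. For $p\geq p_0$ and $\mu<\mu_1$ we have
\[
p+2b(\mu-p)<p_0+2b(\mu_1-p_0)\leq2N.
\]
So $\E-2N$ is invertible on $F^{p_0}/F^{p_0,\mu_1}$ by Lemma \ref{bifilt} (3). This proves \eqref{deep}.

Choose $N\geq 1$ with $\tau_2N-C\geq N+1$. In $V$ we then have $\Theta^N\1\in F_\fJ^{0,N+1}$. Lift $f$ to $V$. Lemma \ref{bifilt} (1) gives $f_{(1)}^N\Theta^N\1\in F_\fJ^{0,1}$, so the class of this vector lies in $\fJ$. Since $\overline\w\in\fJ$, formula \eqref{lower} completes the proof.
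\end{proof}

\begin{corollary}\label{horizontal}
Let $Y\subset X_V$ be an irreducible $\C^\times$-stable Poisson subvariety. Its image is dense in the closure of a leaf $S$ of $X_U$. At every point of $Y$ lying over $S$, the Euler field agrees with $\xi_H$ for some $H\in U$.
\end{corollary}
\begin{proof}
Let $\fq$ be the ideal of $Y$. Its preimage in $R(U)$ is a Poisson prime $\fp$, hence the ideal of the closure of a leaf $S$. Let $r\in S$ and $\fJ=\fq+\fm_rR(V)$. Choose $x_i\in\fm_r$ giving a basis of $T_r^*S$.

The matrix $(\{x_i,x_j\}(r))$ is invertible. So for any $f\in R(V)$ there are $c_i\in R(V)$ such that $f'=f-\sum c_ix_i$ satisfies $\{f',x_j\}\in\fJ$ for all $j$. As $\fm_r$ is spanned by the $x_j$, $\fm_r^2$ and $\fp$, we get $\{f',\fJ\}\subset\fJ$. Moreover $\E f'\equiv\E f$ modulo $\fJ$. By Proposition \ref{key} with $M=1$, the function $\E f$ vanishes on the fibre of $Y$ over $r$.
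\end{proof}

\subsection{The symplectic form on a resolution}
We use the following theorem of Park \cite[Section 1]{Pa}. Suppose that a normal variety has rational singularities outside a closed subset of codimension at least $4$. Then every $2$-form on its smooth locus extends regularly to a resolution.

\begin{lemma}\label{extend}
For every leaf $S$ of $X_U$, the symplectic form $\Omega$ of $S$ extends to a regular form on a resolution of the closure $\overline S$.
\end{lemma}
\begin{proof}
The normalization $\widetilde S$ of $\overline S$ is a Poisson variety \cite{Ka09}. Each of its irreducible Poisson subvarieties is finite over a leaf closure, so it has even dimension. In particular the bracket does not degenerate along a divisor, and $\Omega$ is regular on the smooth locus. The locus of nonrational singularities is preserved by local flows, so it is Poisson. By Park's theorem it suffices to exclude a component of codimension $2$.

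Let $\widetilde r$ be a general point of such a component. It lies over a point $r$ of a leaf of dimension $2k=\dim S-2$. We use the gradings defined by $\E$ on $\widehat R$ and on $\widehat{\mathcal O}_{\widetilde S,\widetilde r}$.

The formal Darboux--Weinstein construction (see \cite{Ka06}) can be carried out with homogeneous elements. It gives Darboux coordinates $x_1,\dots,x_{2k}\in\widehat R_{1/2}$ and decompositions
\[
\widehat R=W[[x]],\qquad\widehat{\mathcal O}_{\widetilde S,\widetilde r}=W'[[x]].
\]
Here $W$ and $W'$ are the Poisson centralizers of the $x_i$. The maximal ideal of $W$ is Poisson. The ring $W'$ is finite over $W$ and is a nonrational normal surface singularity. Its symplectic form generates its dualizing module and has degree $1$.

We claim that all degrees in the maximal ideal of $W'$ are negative real numbers. The grading comes from an effective action of a nontrivial torus. If the torus has rank $2$, then $W'$ is toric. The same holds if it has rank $1$ and the degrees of the generators are not all of one strict sign. For then the part of degree zero is a ring $\C[[u]]$, over which each homogeneous part is free of rank at most one. Toric singularities are rational, so neither case occurs.

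Thus the grading is $\kappa$ times a positive integral grading, for some $\kappa\in\C$. For the latter grading the symplectic form has degree $-a$, where $a$ is the $a$-invariant. Nonrationality means $a\geq0$ \cite{Wa}. From $-a\kappa=1$ we get $\kappa<0$, which proves the claim.

Let $\widehat\fJ$ be the kernel of the map $\widehat R\to W'$ which sends the $x_i$ to $0$. By the claim it contains every $\widehat R_\alpha$ with $\operatorname{Re}\alpha>0$. It is $\E$-stable, because the ideal $(x)$ of $W'[[x]]$ is generated by the elements whose degrees have positive real part.

Choose a homogeneous $f$ in the maximal ideal of $W$ with nonzero image in $W'$. Its degree is nonzero, so $\E f\notin\widehat\fJ$. We have $\{f,\widehat\fJ\}\subset\widehat\fJ$ and $\{f,\widehat R\}\subset\widehat\fm$. Let $N$ be as in Proposition \ref{key}. As $\widehat\fJ$ is prime, there is $M$ such that $(\E f)^N\notin\widehat\fJ+\widehat\fm^M$.

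Let $\fJ\supset\fa_M$ be the preimage of $\widehat\fJ+\widehat\fm^M$ in $R(U)$. Choose $f_1\in R(U)$ congruent to $f$ modulo $\widehat\fm^{M+1}$. Then $\{f_1,\fJ\}\subset\fJ$ and $(\E f_1)^N\notin\fJ$. This contradicts Proposition \ref{key} for $V=U$.
\end{proof}

\subsection{Known facts on foliations}\label{facts}
A foliation $\F$ on a normal projective variety $Z$ is a saturated subsheaf of the tangent sheaf which is closed under brackets. We put $K_\F=-c_1(\F)$.

\medskip\noindent{\bf(F1)} There is a dominant rational map $Z\dashrightarrow B$ with irreducible general fibre, such that $\F$ is the pull-back of a foliation $\F_B$ with no positive-dimensional algebraic subvariety tangent to it through a very general point (see \cite{Dr}). On any smooth projective model of $B$, the class $K_{\F_B}$ is pseudo-effective \cite[Theorem 1.1]{CP}.

\medskip\noindent{\bf(F2)} Let $\nu:W\to Z$ be a resolution, and let $\psi:W\to B$ be a fibration onto a smooth projective variety. Assume that every divisor whose image in $B$ has codimension at least $2$ is $\nu$-exceptional. Let $\G$ be the foliation by the fibres of $\psi$. Let $\Delta\geq0$ be a $\Q$-divisor such that $(W,\Delta)$ is klt and $K_W+\Delta$ is $\Q$-linearly equivalent to an effective divisor on the general fibre. Then
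\[
(K_\G+\Delta)\cdot(\nu^*L)^{\dim Z-1}\geq0
\]
for every ample $L$ on $Z$. This follows from the pseudo-effectivity theorem \cite[Theorem 3.4]{CP}, applied on a higher model; see also \cite[Proposition 4.1]{Dr}.

\subsection{Proof of the main theorem}
\begin{proposition}\label{dimension}
In the situation of Corollary \ref{horizontal} we have $\dim Y=\dim S$.
\end{proposition}
\begin{proof}
If $S$ is a point, then $E$ vanishes on $Y$, so $Y$ is a point. Suppose that $\dim S=2m>0$ and, for a contradiction, that $\dim Y>2m$. We replace $Y$ by its normalization.

\medskip\noindent{\it Step 1: the foliation.} Near a general point, Darboux coordinates of $S$ split $Y$ analytically as a Poisson product $S\times S^\perp$. By Corollary \ref{horizontal}, $E$ is the Euler field of the first factor. It rescales the bracket, so the bracket of $S^\perp$ is zero. Thus the Hamiltonian vector fields of $Y$ span a foliation of rank $2m$ which contains $E$. The symplectic form on its leaves is the pull-back of $\Omega$.

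The bracket is nonzero of degree $-1$, so $\C(Y)$ has an element $u$ of degree $1$. By Demazure's theorem \cite{De},
\[
\C[Y]=\bigoplus_{n\geq0}H^0(Z,\lfloor nL\rfloor)u^n,
\]
where $Z=\operatorname{Proj}\C[Y]$ and $L$ is an ample $\Q$-Cartier $\Q$-divisor. Our foliation descends to a foliation $\F$ on $Z$ of rank $2m-1<\dim Z$. Along the leaves we can write
\[
\Omega^m=u^m\,d\log u\wedge\zeta,
\]
with $\zeta$ a nonzero rational section of $K_\F$.

Let $\nu:W\to Z$ be a resolution. We also write $\F$ for the induced foliation on $W$. For a prime divisor $D$ on $W$, let $\ell_D$ be its coefficient in $\nu^*L$, and put $a_D=\ord_D\zeta+m\ell_D$. Then
\begin{align}\label{canonical}
K_\F+m\nu^*L\sim_\Q\sum_Da_DD.
\end{align}

\medskip\noindent{\it Step 2: two estimates.} We show the following.
\begin{enumerate}
\item[(i)] If $D$ is not $\nu$-exceptional, then $a_D\leq0$.
\item[(ii)] If $\F$ is not tangent to $D$, then $a_D>-1$.
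\end{enumerate}

The formula $v(gu^n)=\ord_Dg+n\ell_D$, for $g\in\C(Z)$, defines a graded valuation of $\C(Y)$ which is nonnegative on $\C[Y]$. Let $q$ be the denominator of $\ell_D$, and choose a homogeneous $h$ of degree $q$ with $v(h)=0$. The residue field of $v$ is $\C(D)(h)$. Choose $y_1,\dots,y_{2m-1}$, regular at the generic point of $D$, whose differentials form a frame of $\F^*$ there. If $\zeta=g\,dy_1\wedge\dots\wedge dy_{2m-1}$, then $a_D=v(u^mg)$.

In case (i), $v$ is a multiple of the order of vanishing along a divisor of $Y$. The functions $h,y_1,\dots,y_{2m-1}$ are regular along that divisor, and hence so is the Pfaffian of their matrix of brackets. This Pfaffian is a nonzero constant times $h/(u^mg)$. So $a_D\leq0$.

In case (ii), we take $y_1$ to be a local equation of $D$. Let $D_1,\dots,D_{2m-1}$ be the dual frame of $\F$, extended to $\C(Y)$ so as to kill $h$. The derivations $E,y_1D_1,D_2,\dots,D_{2m-1}$ preserve the valuation ring of $v$. The derivation $y_1D_1$ maps it into the maximal ideal.

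The restriction of $v$ to $\C(S)$ has a centre on any resolution of $\overline S$. By Lemma \ref{extend}, $\Omega^m$ is therefore a sum of forms $s_0\,ds_1\wedge\dots\wedge ds_{2m}$ with all $v(s_i)\geq0$. Evaluating on the derivations above gives $v(u^mgy_1)>0$. This is (ii).

\medskip\noindent{\it Step 3: positivity.} Take $B$ and $\F_B$ as in (F1). Then $\dim B\geq1$. After flattening and resolving, we obtain $W$ and $\psi:W\to B$ as in (F2), with $\sum a_DD$ supported on a simple normal crossing divisor. Write $\deg(\cdot)$ for the intersection number with $(\nu^*L)^{\dim Z-1}$.

Outside $\nu$-exceptional divisors, the differential of $\psi$ gives a map $\F/\G\to\psi^*\F_B$. It is an isomorphism over a dense open subset of $B$. Hence $K_\F$ and $K_\G$ agree on the general fibre, and by (F1)
\begin{align}\label{compare}
\deg K_\F\geq\deg K_\G+\deg\psi^*K_{\F_B}\geq\deg K_\G.
\end{align}

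Let $\Delta_0=\sum(-a_D)D$, summed over the divisors with $a_D<0$ which dominate $B$. Such a divisor is not tangent to $\G\subset\F$, so $(W,\Delta_0)$ is klt by (ii).

As $\nu^*L$ is big, we can write $\nu^*L\sim_\Q\psi^*A+A'$, with $A$ an ample $\Q$-divisor on $B$ and $A'\geq0$. Take $\delta>0$ small and a general $\Q$-divisor $0\leq\Lambda\sim_\Q(m-\delta)\nu^*L$. Then $\Delta=\Delta_0+\delta A'+\Lambda$ is a klt boundary, and \eqref{canonical} gives
\[
K_\F+\Delta\sim_\Q\sum_Da_DD+\Delta_0-\delta\psi^*A.
\]
On the general fibre the right side is equivalent to an effective divisor. So (F2) and \eqref{compare} give $\deg(K_\F+\Delta)\geq0$.

On the other hand, $\deg(\sum a_DD+\Delta_0)\leq0$ by (i), and $\deg\psi^*A>0$. So $\deg(K_\F+\Delta)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y\subset X_V$ be an irreducible $\C^\times$-stable Poisson subvariety. By Proposition \ref{dimension}, $\C(Y)$ is a finite Poisson extension of $\C(S)$ for some leaf $S$ of $X_U$. Hence the bracket is generically nondegenerate on $Y$, and $V$ is quasi-lisse by the criterion in Section \ref{Sect2}. Taking for $Y$ the irreducible components of $X_V$ gives $\dim X_V\leq\dim X_U$.
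\end{proof}

\section{Extensions of permutation orbifold models}\label{Sect6}
Our standing assumptions of CFT type and finite strong generation remain in force. We have $X_{V\otimes V'}=X_V\times X_{V'}$. So $V\otimes V'$ is quasi-lisse if and only if both factors are.

\begin{corollary}
Let $V$ be simple and quasi-lisse, and let $\Gamma$ be a subgroup of $S_d$. Then every conformal extension $W$ of $(V^{\otimes d})^\Gamma$ is quasi-lisse, and $\dim X_W\leq d\dim X_V$.
\end{corollary}
\begin{proof}
By \cite{Ri}, $(V^{\otimes d})^\Gamma$ is quasi-lisse with associated variety $X_V^d/\Gamma$. Apply Theorem \ref{main}.
\end{proof}

This covers extensions by twisted sectors. The same proof works for any finite group of automorphisms of a simple quasi-lisse vertex operator algebra.

The argument of \cite[Section 5]{Abe} deduces the finiteness of $V_L^+$ from a permutation orbifold inside a tensor product. Part (2) below is the step needed to run it for quasi-lisse algebras.

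\begin{corollary}
{\rm(1)} Suppose that $V$ contains commuting quasi-lisse subalgebras whose Virasoro vectors add up to that of $V$. Then $V$ is quasi-lisse.

{\rm(2)} Suppose that $V\otimes V'$ is a conformal extension of a quasi-lisse vertex operator algebra. Then $V$ and $V'$ are quasi-lisse.
\end{corollary}
\begin{proof}
In (1), the subalgebras generate a quotient of their tensor product, and this quotient is quasi-lisse. Both assertions now follow from Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{Mi15}
\bibitem[Ab]{Abe} T. Abe, $C_2$-cofiniteness of $2$-cyclic permutation orbifold models, Comm. Math. Phys. 317 (2013).
\bibitem[ABD]{ABD} T. Abe, G. Buhl and C. Dong, Rationality, regularity, and $C_2$-cofiniteness, Trans. Amer. Math. Soc. 356 (2004).
\bibitem[AD]{AD} C. Araujo and S. Druel, On Fano foliations, Adv. Math. 238 (2013).
\bibitem[AK]{AK} T. Arakawa and K. Kawasetsu, Quasi-lisse vertex algebras and modular linear differential equations, in: Lie Groups, Geometry, and Representation Theory, Progr. Math. 326 (2018).
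\bibitem[BG]{BG} K. A. Brown and I. Gordon, Poisson orders, symplectic reflection algebras and representation theory, J. Reine Angew. Math. 559 (2003).
\bibitem[BR]{BR} C. Beem and L. Rastelli, Vertex operator algebras, Higgs branches, and modular differential equations, J. High Energy Phys. 08 (2018).
\bibitem[CP]{CP} F. Campana and M. P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles, Publ. Math. IH\'ES 129 (2019).
\bibitem[De]{De} M. Demazure, Anneaux gradu\'es normaux, in: Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours 37, Hermann (1988).
\bibitem[Dr]{Dr} S. Druel, On foliations with nef anti-canonical bundle, Trans. Amer. Math. Soc. 369 (2017).
\bibitem[GN]{GN} M. R. Gaberdiel and A. Neitzke, Rationality, quasirationality and finite $W$-algebras, Comm. Math. Phys. 238 (2003).
\bibitem[K06]{Ka06} D. Kaledin, Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. 600 (2006).
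\bibitem[K09]{Ka09} D. Kaledin, Normalization of a Poisson algebra is Poisson, Proc. Steklov Inst. Math. 264 (2009).
\bibitem[Li]{Li} H. Li, Abelianizing vertex algebras, Comm. Math. Phys. 259 (2005).
\bibitem[M04]{Mi04} M. Miyamoto, Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness, Duke Math. J. 122 (2004).
\bibitem[M15]{Mi15} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, Comm. Math. Phys. 335 (2015).
\bibitem[Pa]{Pa} S. G. Park, Du Bois complex and extension of forms beyond rational singularities, arXiv:2311.15159.
\bibitem[Ri]{Ri} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.
\bibitem[Wa]{Wa} K. Watanabe, Rational singularities with $k^*$-action, in: Commutative Algebra (Trento, 1981), Lecture Notes in Pure and Appl. Math. 84 (1983).
\bibitem[Z]{Zh} Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras, preprint, arXiv:2612.50767.
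\end{thebibliography}
\end{document}
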